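\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\PVI}{P_{\rm VI}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\OL}{\Omega_{\rm L}}
\newcommand{\OR}{\Omega_{\rm R}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Spectral realization of Heun--Racah modules\\ in Painlev\'e VI superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which modules of the Heun--Racah symmetry algebra occur among the bound states of the two fourth-order polar superintegrable systems with a Painlev\'e~VI angular potential. The root-lattice criterion of Marquette and Post is a necessary condition. For modules of dimension at least three we give a necessary and sufficient one. It covers all real solutions, all bounded angular intervals and all separated boundary conditions with nonnegative angular operator, and it needs no genericity assumption. One such module forces the angular ladder operator to preserve both boundary conditions, and the number three cannot be lowered. An interval that ends at a movable pole carries no module. We classify the remaining problems by their spectral measures and construct them from Fredholm determinants. Between consecutive fixed singularities, nonresonant parameters admit at most $32$ of them, selected by explicit inequalities. Resonant parameters can add one-parameter hypergeometric families, which realize the angular--angular modules.
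\end{abstract}

\section{Introduction}
A polynomial symmetry algebra predicts energy levels and degeneracies through its finite-dimensional unitary modules. The relations of the algebra are identities between differential expressions. They describe a self-adjoint Hamiltonian only if the symmetries respect its boundary conditions, and this is hard to check when the potential is a Painlev\'e transcendent.

Escobar-Ruiz, L\'opez Vieyra and Winternitz \cite{ELW} found an oscillator and a Coulomb system with a fourth-order integral and a four-parameter $\PVI$ angular potential. Marquette and Post \cite{MP} identified both symmetry algebras as Heun--Racah algebras. Their root-lattice criterion \cite[Theorem~4]{MP} classifies the unitary modules away from exceptional lattices. They leave two questions open: which real solutions and boundary conditions select a given angular root, and how the resonant modules appear in the spectrum.

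Answers are known for special solutions. Rational potentials related to exceptional Jacobi polynomials were solved in \cite{MPR}. Marquette and Parr \cite{MParr} constructed ladder operators for the general $\PVI$ angular operator, and from them integrals of arbitrarily high order. They stress that a formal lowest weight need not be physical, and they analyse the self-adjoint spectra of explicit special solutions.

Here we answer both questions for the general transcendent. Theorem~\ref{thm:rigid} shows that a single module of dimension three is a strong constraint on the solution and on the boundary conditions. Theorems~\ref{thm:class} and~\ref{thm:modules} list all problems that meet this constraint and all their modules. Theorem~\ref{thm:list} turns the list into inequalities for the $\PVI$ parameters. In particular, for real monodromy exponents the energy formula of \cite{MP} built on the largest angular root is always realized. Between consecutive fixed singularities, and away from resonances, its modules of dimension at least three occur for at most four solutions in the two-parameter family of each equation.

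Several of our tools are known. The ladder operator is a form of the one in \cite{MParr}, and together with the angular equation it is a symmetric difference-differential Lax pair of the kind found by Ormerod and Rains \cite{OR}. The analogous link between ladders, arithmetic spectra and $P_{\rm IV}$ goes back to \cite{VS}. Our construction uses the Gelfand--Levitan change of norming constants, as in \cite{McT,GT}, and the commutation method \cite{Deift}. Passing from a Pearson equation to a polynomial difference system is an idea from semiclassical orthogonal polynomials \cite{Magnus}.

Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:ladder} and~\ref{sec:ends} study the ladder operator and the endpoints. Sections~\ref{sec:measure} and~\ref{sec:inverse} prove the classification, and Section~\ref{sec:spec} derives the representations and spectra.

\section{The two sector models and notation}\label{sec:setup}
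We set $\hbar=1$ and work with the Coulomb system
\[
H=-\frac12\Bigl(\partial_r^2+\frac1r\partial_r\Bigr)+\frac ar+\frac{X}{2r^2},\qquad
X=-\partial_\theta^2+U,\qquad U=2T',\qquad a<0 .
\]
Write $s=\sin\theta$, $c=\cos\theta$ and $h=kc-sT$. In the gauge $c_{31}=0$, the third-order angular equation of \cite{MP} is
\begin{equation}\label{eq:ang}
h^2+h'^2+2sUh'+\hf(ch''-sh''')+2\kappa c=e_2 .
\end{equation}
The real constants are related to those of \cite{MP} by $k=2c_{32}+\frac34$, $\kappa=K_1=-q_8$ and $e_2=-2q_8-4q_9$. We also put $e_1=\frac14-2k=-4q_7$. The function $-h/2$ solves the $\sigma$-form of $\PVI$ in $x=(1-c)/2$. Hence $T$ is meromorphic between consecutive multiples of $\pi$, and $T=-(\theta-\theta_*)^{-1}+O(1)$ at a pole \cite{Okamoto,MP}. We take from \cite{MP} the fourth-order integral $Y$ and the identity $[H,Y]=0$.

\paragraph{Realized modules.}
An \emph{angular problem} consists of a bounded open interval $I$, a smooth real solution $T$ of \eqref{eq:ang} on $I$ together with its constants, and a self-adjoint realization $X\ge0$ with separated boundary conditions. If $X$ had negative spectrum, $H$ would be unbounded below. We shall see that the spectrum of $X$ is discrete and simple.

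As in \cite{MP}, we impose the Friedrichs condition at $r=0$. For $\nu>0$ put $\gamma=-a/\nu$ and $E=-\gamma^2/2$. Let $R_t=r^t\bigl(1+\frac{2a}{2t+1}r+\cdots\bigr)$ be the Frobenius solution of the radial equation with $X=t^2$. The eigenspace of $H$ at $E$ is
\[
\cE_\nu=\operatorname{span}\{R_t\psi:\ \psi\in\ker(X-t^2),\ t\ge0,\ \nu-t-\hf\in\Z_{\ge0}\}.
\]
A \emph{realized module} is a nonzero subspace of some $\cE_\nu$ that is invariant under the differential operators $X$ and $Y$.

The Levi-Civita map $(r,\theta)=(r_{\rm O}^2,2\theta_{\rm O})$ identifies the bound states of the oscillator $\lambda r_{\rm O}^2$ at energy $E_{\rm O}=2\sqrt{2\lambda}\,\nu$ with $\cE_\nu$ for $a=-E_{\rm O}/4$. The oscillator integrals become $4X$ and $-32Y$ \cite{MP}. Every result below therefore holds for both systems. Table~\ref{tab} compares the results with earlier work.

\begin{table}[tbp]
\centering\small
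\caption{Status of the spectral problem.}\label{tab}
\begin{tabular}{>{\raggedright\arraybackslash}p{3.3cm}>{\raggedright\arraybackslash}p{5.2cm}>{\raggedright\arraybackslash}p{6.2cm}}
\toprule
question & earlier work & this paper\\
\midrule
occurrence of a module & necessary condition, on nonexceptional lattices & necessary and sufficient condition in dimension $\ge3$, on all lattices\\
realizing potentials & explicit special solutions & complete list, with four free parameters\\
movable poles & limit-point endpoints & no realized module\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Spectral measures.}
Put $W(f,g)=fg'-f'g$. A \emph{boundary solution} at an endpoint $\theta_e$ is a family of nonzero solutions of $X\varphi=\Lambda\varphi$ that is real entire in $\Lambda$, is square integrable near $\theta_e$, satisfies the boundary condition there, and obeys
\begin{equation}\label{eq:growth}
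|\varphi(\theta,t^2)|+|\varphi'(\theta,t^2)|\le C_{\epsilon,\theta}\exp\bigl(|\theta-\theta_e|\,|\im t|+\epsilon|t|\bigr)\qquad(\epsilon>0).
\end{equation}
By Hadamard's theorem it is unique up to a constant factor. We write $\varphi$ and $\chi$ for the left and right boundary solutions, and $\varphi_t=\varphi(\cdot,t^2)$. The eigenvalues $\Lambda_0<\Lambda_1<\cdots$ are the zeros of $\Delta=W(\chi,\varphi)$. The Weyl solution $\Psi=\chi/\Delta$ satisfies
\begin{equation}\label{eq:weyl}
W(\Psi,\varphi)=1,\qquad
\Psi(\Lambda)=\frac{\rho_n\,\varphi(\Lambda_n)}{\Lambda_n-\Lambda}+O(1),\qquad \rho_n=\|\varphi(\Lambda_n)\|^{-2}.
\end{equation}
The spectral measure is $\rho=\sum\rho_n\delta_{\Lambda_n}$.

We use two standard results. The Friedrichs condition selects the principal solution at an endpoint \cite{NZ}. Two Schr\"odinger operators with separated conditions and the same finite left endpoint coincide if their spectral measures, formed with real entire solutions of order less than one in $\Lambda$, coincide \cite[Section~4]{Eck}. We call the latter the uniqueness theorem.

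\section{Angular problem: ladder operator and bound states}\label{sec:ladder}
\paragraph{The ladder operator.}
For a function $G(\theta)$ and $z\ne0$ put $\eta=-G'/z^2$ and
\[
L(z)=G+z\bigl(\eta\,\partial_\theta-\hf\eta'\bigr).
\]
If $X\psi=(z-\hf)^2\psi$, then $L(z)$ acts on $(\psi,\psi')$ by the matrix
\begin{equation}\label{eq:M}
M(z)=G\,\mathbf 1+z\begin{pmatrix}-\hf\eta'&\eta\\ \eta(U-z^2-\frac14)-\hf\eta''&\hf\eta'\end{pmatrix}.
\end{equation}
A matrix maps solutions at $(z-\hf)^2$ to solutions at $(z+\hf)^2$ exactly when $M'=A_+M-MA_-$, where $A_\pm$ are the companion matrices of the two equations. Written out, these four equations say that $M$ has the form \eqref{eq:M} with $G=\hf\operatorname{tr}M$, and that
\begin{equation}\label{eq:star}
G''''+(4z^2+1-4U)G''-2U'G'+4z^2G=0 .
\end{equation}
We take
\begin{equation}\label{eq:G}
G=z^4c+z^2h+\kappa,\qquad \eta=z^2s-h' .
\end{equation}
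Then \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:two}
h''+h=-cU-\hf sU',\qquad h''''+h''-4Uh''-2U'h'+4\kappa=0 .
\end{equation}
The first equation says that $h=kc-sT$ for a constant $k$ and a primitive $T$ of $U/2$. The second, multiplied by $-s/2$, is the derivative of \eqref{eq:ang}. So $L(z)$ is a ladder operator.

The matrix $M(-z)$ is the adjugate of $M(z)$, and $\det M$ does not depend on $\theta$. Expanding it gives, on solutions,
\begin{equation}\label{eq:det}
L(-z)L(z)=\det M(z)=\cP(z^2),\qquad \cP(w)=w^4-e_1w^3+e_2w^2-e_3w+\kappa^2 ,
\end{equation}
with a constant $e_3$. The coefficient of $w^2$ is the left side of \eqref{eq:ang}.

For $0<\theta<\pi$ put $v=\log\tan(\theta/2)$, let a dot denote $\partial_v=s\partial_\theta$, and set $y=h'/s$. Evaluating \eqref{eq:det} at $z^2=y$, and rewriting \eqref{eq:ang}, we obtain
\begin{align}
\dot h=s^2y,\qquad \tfrac14\dot y^2&=(2ch+e_1-s^2y)y^2+(h^2+2\kappa c-e_2)y+2\kappa h+e_3,\label{eq:sig}\\
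\ddot y&=(8ch+4e_1-6s^2y)y+2(h^2+2\kappa c-e_2).\label{eq:yy}
\end{align}
Equation \eqref{eq:sig} is the SD-I.a equation of \cite{MP} with $e_3=-4q_{10}$. Thus $256\,\cP(w)=R_4(4w)$, where $R_4$ is their angular quartic.

The reflection $\theta\mapsto-\theta$ carries angular problems to angular problems and preserves $L$. The shift $\theta\mapsto\theta+\pi$ does the same, but changes the signs of $h$, $\kappa$ and $L$. An endpoint in $\pi\Z$ may therefore be taken to be a left endpoint at $0$.

\paragraph{Action of the integral.}
The normal-ordered integral of \cite{MP} has the form $Y=aD+V_1\partial_r+r^{-1}V_0$. The three angular operators do not depend on $a$, and $D=2cX+2s\partial_\theta+2h+\hf c$. The coefficients of $ar^{-2}$ and $r^{-2}\partial_r$ in $[H,Y]=0$ give $V_1=-\hf[X,D]$ and $V_0=\hf(V_1-[X,V_1])$. If $X\psi=t^2\psi$, then \eqref{eq:G} gives
\begin{equation}\label{eq:D}
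\Bigl(D+\frac{2\kappa}{t^2-\frac14}\Bigr)\psi=\frac1t\Bigl[\frac{L(\hf+t)}{\hf+t}-\frac{L(\hf-t)}{\hf-t}\Bigr]\psi .
\end{equation}
So $D\psi$ has components with eigenvalues $t^2+2z$, where $z=0,\hf\pm t$. In $Y(R_t\psi)$ such a component is multiplied by $\bigl(a-z\partial_r+z(z-\hf)/r\bigr)R_t$. For $z=\hf\pm t$ this is the usual Coulomb shift operator, which sends $R_t$ to a multiple of $R_{t\pm1}$. The first terms of the series fix the multiples, and
\begin{equation}\label{eq:Y}
Y(R_t\psi)=\frac{2\gamma^2\bigl(\nu^2-(t+\hf)^2\bigr)}{t(t+1)(2t+1)^2}R_{t+1}\,L(\hf+t)\psi
-\frac{2a\kappa}{t^2-\frac14}R_t\psi+2R_{t-1}\,L(\hf-t)\psi .
\end{equation}
By continuity, the lowest power of $r$ in $Y(R_t\psi)$ is $2r^{t-1}L(\hf-t)\psi$ for every $t\ge0$. If this term vanishes at $t=\hf$ or $t=0$, the limit of \eqref{eq:Y} is
\begin{equation}\label{eq:Ysp}
\begin{aligned}
Y(R_{1/2}\psi)&=\tfrac23\gamma^2(\nu^2-1)R_{3/2}\,L(1)\psi-2aR_{1/2}\,\partial_zL(0)\psi,\\
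Y(R_0\psi)&=4\gamma^2(\nu^2-\tfrac14)R_1\,\partial_zL(\hf)\psi+8a\kappa R_0\psi .
\end{aligned}
\end{equation}
Here we used $L(0)=\kappa$ and the residues of $R_{t-1}$, which are $aR_{1/2}$ at $t=\hf$ and $-\gamma^2(\nu^2-\frac14)R_1$ at $t=0$.

\section{Angular problem: endpoints and rigidity}\label{sec:ends}
\paragraph{The fixed singularity.}
Jimbo's expansion \cite{Jimbo} describes generic solutions at $\theta=0$. We need a weaker statement that holds for every real solution.

\begin{lemma}\label{lem:lim}
If $T$ is a smooth real solution on an interval $(0,\theta_1)$, then $h$ has a finite limit $h_0$ and $\dot h\to0$ as $v\to-\infty$. Moreover $y,\dot y,\ddot y=O(e^{-2v})$.
\end{lemma}
\begin{proof}
We work where $c\ge0.9$, so that $e^{2v}\le s^2\le4e^{2v}$. For large $K$, the right side of \eqref{eq:sig} is negative in the regions
\[
\{h\le-K,\ y\ge|h|\}\qquad\text{and}\qquad\{h\ge K,\ -h/3\le y\le-1\},
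\]
so the solution avoids them. By the first, $\dot h\le s^2|h|$ wherever $h\le-K$. Since $s^2$ is integrable in $v$, the function $h$ is bounded below.

Put $Z=-y$, and suppose $h$ is unbounded above. Then $h\ge K$ and $Z\ge1$ at some point, because otherwise $-\dot h\le s^2$ wherever $h\ge K$. To the left of this point $h$ increases, and the second region keeps $Z>h/3$. For large $K$, \eqref{eq:yy} then gives $\ddot Z\ge25Z+6s^2Z^2$. Hence, as $v\to-\infty$, the function $Z$ eventually increases and exceeds a positive multiple of $e^{-5v}$. It follows that eventually $\ddot Z\ge Z^{3/2}$, which forces blow-up at a finite $v$. So $h$ is bounded.

Now \eqref{eq:sig} gives $|\ddot h|\le C(1+|\dot h|)^{3/2}$. If $|\dot h|=A$ is large at a point, then $|\dot h|\ge A/2$ on an interval of length comparable to $A^{-1/2}$, on which $h$ changes by an amount comparable to $A^{1/2}$. So $\dot h$ and $\ddot h$ are bounded. The bounds on $y,\dot y,\ddot y$ follow from \eqref{eq:sig} and \eqref{eq:yy}.

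It remains to prove convergence. The function $Q=2ch+e_1-\dot h$ satisfies $\dot Q=s^2(\dot Z-2h)$, and $\dot Z^2=4QZ^2+O(Z)$ for $Z\ge1$. Take $K$ large and $v$ sufficiently negative. Suppose $Z\ge K$ and $\dot Z\le-Z$ at some point. Then $Q\ge\frac15$ there. To its left, as long as $\dot Z<0$, we have $Z\ge K$ and $Q\ge\frac16$, so $\dot Z$ cannot vanish. Thus $Z>0$ near $-\infty$, and $h$ is monotone. If there is no such point, then $Z\le Ce^{-v}$, and $h+C'e^v$ is monotone. In both cases $h$ converges. Since $\ddot h$ is bounded, $\dot h\to0$.
\end{proof}

\paragraph{The boundary polynomial.}
For a boundary solution $\varphi$ define $\Omega$ by
\[
W\bigl(\varphi_{z+1/2},\,L(z)\varphi_{z-1/2}\bigr)=z\,\Omega(z^2).
\]
The left side is independent of $\theta$, and it is odd in $z$ by \eqref{eq:M}. It vanishes when $L(z)\varphi_{z-1/2}$ satisfies the boundary condition.

\begin{lemma}\label{lem:ends}
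Each endpoint $\theta_e$ of an angular problem has a boundary solution, and $\Omega$ is a polynomial of degree at most two.
\begin{enumerate}
\item[(a)] If $\theta_e\notin\pi\Z$, then $\Omega\not\equiv0$. At a pole of $T$ it is a nonzero constant.
\item[(b)] If $\theta_e\in\pi\Z$ and the condition is the Friedrichs one, then $\Omega$ is constant.
\item[(c)] If $\theta_e=0$ and $\Omega\equiv0$, then $L(z)\varphi_{z-1/2}=p(z)\varphi_{z+1/2}$ for a real polynomial $p$ with
\begin{equation}\label{eq:p}
p(z)=\prod_{i=1}^4(z+b_i),\qquad p(z)p(-z)=\cP(z^2),\qquad p(0)=\kappa,
\end{equation}
and $b_1+b_2+b_3+b_4\ge-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An endpoint outside $\pi\Z$ is regular or a pole, and the boundary solution is classical; for a pole see \cite[Lemma~2.2]{KST}. At a regular point, \eqref{eq:M} gives $\Omega=-\eta$ for the initial data $(0,1)$, and
\[
\Omega=\eta\,(U-z^2-\tfrac14-m^2)+m\eta'-\hf\eta''
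\]
for the data $(1,m)$. In both cases the leading coefficient is $-\sin\theta_e\ne0$. At a pole put $\vartheta=\theta-\theta_e$. Then $\varphi=\vartheta^2+O(\vartheta^4)$ and $\eta=\vartheta^{-2}\sin\theta_e+O(1)$. So $L(z)\varphi=3z\vartheta^{-1}\sin\theta_e+O(1)$, and $\Omega=-9\sin\theta_e$. This proves (a).

\emph{The boundary solution at $0$.} The substitution $\psi=s^{1/2}u$ turns $X\psi=\Lambda\psi$ into
\[
\ddot u=\bigl(V+(\tfrac14-\Lambda)s^2\bigr)u,\qquad V=2ch+e_1-2\dot h\to2h_0+e_1 .
\]
The limit is nonnegative, since otherwise all solutions oscillate for every $\Lambda$, contrary to $X\ge0$. Let $u_0$ be a solution at $\Lambda=\frac14$, positive near $-\infty$, that satisfies the boundary condition. In the limit-point case we take the principal solution. By the Poincar\'e--Perron theorem, $\dot u_0/u_0\to\alpha$ with $\alpha^2=2h_0+e_1$. Square integrability means $\int s^2u_0^2\,dv<\infty$, so $\alpha\ge-1$. Put
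\[
u=u_0\sum_{n\ge0}(\tfrac14-\Lambda)^nf_n,\qquad f_0=1,\qquad
\dot f_{n+1}=u_0^{-2}\int_{-\infty}^vs^2u_0^2f_n,\qquad f_{n+1}(-\infty)=0 .
\]
Let $0<\epsilon\le\hf$. We have $\dot f_1=O(e^{2v})$ if $\alpha>-1$, and $\dot f_1=O(e^{(2-\epsilon)v})$ if $\alpha=-1$. Near $-\infty$ we also have $u_0(v')^2\le e^{(2+\epsilon)(v-v')}u_0(v)^2$ for $v'\le v$. Induction gives
\begin{equation}\label{eq:fn}
0\le f_n,\dot f_n\le C_\epsilon\,4^ne^{(2n-\epsilon)v}/n!^2\qquad(n\ge1).
\end{equation}
Thus $u$ is entire in $\Lambda$, $u/u_0\to1$, and the Wronskian of $u_0$ and $u$ tends to $0$. The exponential type of $u$ in $t$ is at most $4e^v$. Propagating from an arbitrarily small $\theta$ gives \eqref{eq:growth}.

\emph{The degree.} On $u$ the ladder acts as $G+z\bigl((z^2-y)\partial_v+\hf\dot y\bigr)$. Let $u_\pm$ be the solutions with $\Lambda-\frac14=z^2\pm z$. Then
\[
\Omega=G\,\frac{u_+\dot u_--\dot u_+u_-}{z}+\Bigl((z^2-y)(V-z^2s^2)+\hf\ddot y\Bigr)u_+u_-
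-\hf\dot y\,\partial_v(u_+u_-)-(z^2-y)\dot u_+\dot u_- .
\]
Say that a power series in $z$ has weight $m$ if its $n$th coefficient is $O(e^{(n-m-\epsilon)v})$ for every $\epsilon>0$. Weights add under multiplication. By \eqref{eq:fn}, $u_\pm/u_0$ and $\dot u_\pm/u_0$ have weight $0$. The series $(u_+\dot u_--\dot u_+u_-)/(zu_0^2)$ has weight $-2$, because $f_i\dot f_j$ occurs in it with degree at most $2i+2j-2$. By Lemma~\ref{lem:lim}, $G$ has weight $4$, each of $z^2-y$, $\dot y$, $\ddot y$ has weight $2$, and $V-z^2s^2$ has weight $0$.

So $\Omega/u_0^2$ has weight $2$, and the coefficient of $z^{2j}$ in $\Omega$ is $O(e^{(2\alpha+2j-2-\epsilon)v})$. Being constant, it vanishes for $j>1-\alpha$. Hence $\deg\Omega\le2$, and $\Omega$ is constant if $\alpha>0$.

A principal solution has $\alpha\ge0$, so for (b) only $\alpha=0$ remains. Then \eqref{eq:sig} gives $|\dot y|\le\epsilon|y|+C_\epsilon$. Hence $y,\dot y,\ddot y=O(e^{-\epsilon v})$ and $V=O(e^{(2-\epsilon)v})$. The principal solution tends to a constant, with $\dot u_0\to0$. Every term in the coefficient of $z^2$ now tends to zero, which proves (b).

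\emph{The multiplier.} If $\Omega\equiv0$, then $L(z)u_-=p(z)u_+$ for a scalar $p(z)$, and $p(z)p(-z)=\cP(z^2)$ by \eqref{eq:det}. Since $\dot u_-/u_-=\dot u_0/u_0-(z^2-z)\dot f_1+O(e^{3v})$, we get
\[
p(z)=z^4+\alpha z^3+h_0z^2+\kappa+\lim_{v\to-\infty}\Bigl[(z^3-z^2)\,y\dot f_1+z\bigl(\hf\dot y-y\dot u_0/u_0\bigr)\Bigr].
\]
So $\ell=\lim y\dot f_1$ exists, and $p$ is a real monic quartic with $p(0)=\kappa$. If $\alpha>-1$, then $\ell=0$ because $s^2y\to0$. The coefficient of $z^6$ in $p(z)p(-z)=\cP(z^2)$ gives $\ell(\ell+2\alpha+2)=0$, so $\ell=0$ for $\alpha=-1$ too. Hence $\sum b_i=\alpha\ge-1$.
\end{proof}

\paragraph{Rigidity.}
Let $\OL,\OR$ be the polynomials of the two endpoints. We call the angular problem \emph{compatible} if both vanish identically. By Lemma~\ref{lem:ends}(a), its endpoints then lie in $\pi\Z$.

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose an angular problem has a realized module of dimension $P$. Then neither endpoint is a movable pole. If $P\ge3$, the problem is compatible. For the Friedrichs realization on an interval with endpoints in $\pi\Z$, the same holds for every $P\ge1$.
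\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ends} it suffices to find $P$ zeros of each $\Omega$, counted with multiplicity. The module is spanned by states $R_t\varphi_t$ for $P$ values $t\ge0$ that differ by integers. Compare the lowest powers of $r$ in $Y(R_t\varphi_t)\in\cE_\nu$. This shows that $L(\hf-t)\varphi_t$ is zero or an eigenfunction, and that it is zero if $t<1$.

Thus $\Omega((t-\hf)^2)=0$ for $t\ne\hf$. For $t=\hf$, \eqref{eq:Ysp} shows that $\partial_zL(0)\varphi_{1/2}$ is a multiple of $\varphi_{1/2}$, so $\Omega(0)=0$. These zeros are distinct unless both $t=0$ and $t=1$ occur. In that case $\nu\ge\frac32$, and \eqref{eq:Ysp} makes $\partial_zL(\hf)\varphi_0$ a multiple of $\varphi_1$. Since $L(\hf)\varphi_0=0$ and $\varphi_t$ is even in $t$, the zero of $\Omega$ at $\frac14$ is double.
\end{proof}

The bound three is sharp. Take $T=0$, $\kappa=0$ and $k=-\frac1{16}$, so that $L(z)=z(z^2-\frac1{16})(s\partial_\theta+(z-\hf)c)$. The Wronskian of $\sin\frac{3\theta}4$ and $\sin\frac{7\theta}4$ is a multiple of $\sin\theta-\frac25\sin\frac{5\theta}2$, which has a zero $\theta_1\in(\frac{4\pi}5,\pi)$. On $(0,\theta_1)$ impose $\psi(0)=0$ and their common Robin condition at $\theta_1$. Its coefficient $\frac34\cot\frac{3\theta_1}4$ is negative, so $X>0$. By \eqref{eq:Y}, the two functions give a realized module at $\nu=\frac94$. The problem is not compatible, since $\theta_1\notin\pi\Z$.

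\section{Compatible problems: spectral measures}\label{sec:measure}
After a shift, a compatible problem lives on $I=(0,d\pi)$ with an integer $d\ge1$. Let $p(z)=\prod_{i=1}^4(z+b_i)$ be a real polynomial, whose roots need not be real. Let $\rho=\sum_{n\ge0}\rho_n\delta_{\Lambda_n}$, with $\rho_n>0$ and $0\le\Lambda_0<\Lambda_1<\cdots$. For real $t$ write $\varrho(t)$ for the mass of $\rho$ at $t^2$. We call $(p,\rho)$ \emph{admissible} for $d$ if two conditions hold.
\begin{enumerate}
\item[(A1)] For all real $t$,
\begin{equation}\label{eq:pearson}
t\,p(-t-\hf)\,\varrho(t+1)=(t+1)\,p(t+\hf)\,\varrho(t),\qquad p(-\hf)\,\varrho(1)=2p'(\hf)\,\varrho(0).
\end{equation}
\item[(A2)] We have $\alpha:=\sum b_i\ge-1$. There are $\beta\ge-1$ and $C>0$ such that, with $\sigma=\hf(\alpha+\beta+1)$,
\[
\sqrt{\Lambda_n}=(n+\sigma)/d\quad\text{for large }n,\qquad \rho_n\sim Cn^{2\alpha+1}.
\]
\end{enumerate}

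\begin{theorem}[Classification]\label{thm:class}
Assign to a compatible problem on $(0,d\pi)$ its multiplier $p$ at $0$ and its spectral measure $\rho$. This is a bijection onto the admissible pairs, with $\rho$ taken up to a positive factor. The $\PVI$ parameters of the problem are given by \eqref{eq:p}.
\end{theorem}

This section proves admissibility and injectivity. Section~\ref{sec:inverse} proves surjectivity.

\paragraph{The Pearson equation.}
Let $\Phi(t)$ be the unimodular matrix with columns $(\Psi,\Psi')$ and $(\varphi,\varphi')$ at $\Lambda=t^2$. In a compatible problem the ladder maps each column to a multiple of the corresponding column. By \eqref{eq:det} and \eqref{eq:p},
\begin{equation}\label{eq:MPhi}
M(z)=\Phi(z+\hf)\begin{pmatrix}p(-z)&0\\0&p(z)\end{pmatrix}\Phi(z-\hf)^{-1}.
\end{equation}
Choose a meromorphic function $\mathfrak m$ with principal parts $\rho_n/(\Lambda_n-\Lambda)$. By \eqref{eq:weyl}, $\Psi-\mathfrak m\varphi$ is entire. Using it as the first column, we see that the right side of \eqref{eq:MPhi} is entire if and only if
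\[
p(z)\,\mathfrak m\bigl((z-\hf)^2\bigr)-p(-z)\,\mathfrak m\bigl((z+\hf)^2\bigr)
\]
is entire. The function $\mathfrak m(t^2)$ has residue $-\varrho(t)/(2t)$ at $t\ne0$ and principal part $-\varrho(0)/t^2$ at $0$. So this condition is exactly \eqref{eq:pearson}. This proves (A1). We use the converse implication in Section~\ref{sec:inverse}.

\paragraph{High eigenvalues.}
Put $\mathbf x(t)=t^{\alpha+1/2}(\varphi_t,\varphi_t'/t)^{\mathsf T}$ at $\theta=\pi/2$. For large $\operatorname{Re}t$, \eqref{eq:M} and \eqref{eq:p} give
\[
\mathbf x(t+1)=\bigl(J+O(|t|^{-2})\bigr)\mathbf x(t),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Hence $\Pi(t)=\lim_ne^{-\pi(t+n)J/2}\mathbf x(t+n)$ exists and is nonzero. It is holomorphic and $1$-periodic, and therefore entire. By \eqref{eq:growth} it is $O(e^{(\pi+\epsilon)|\im t|})$, so it is constant. The standard estimates on compact subintervals of $I$ now give
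\[
\varphi_t(\theta)=Ct^{-\alpha-1/2}\bigl(\cos(t\theta-\delta)+o(1)\bigr)\qquad(\operatorname{Re}t\to\infty,\ |\im t|\le1),
\]
together with the differentiated formula. The same holds for $\chi$, with $d\pi-\theta$ in place of $\theta$ and an exponent $\beta\ge-1$ from Lemma~\ref{lem:ends}(c). Therefore
\begin{equation}\label{eq:Delta}
\Delta(t^2)=C't^{-\alpha-\beta}\bigl(\sin(d\pi t-\delta')+o(1)\bigr),\qquad C'\neq0 .
\end{equation}

By Rouch\'e's theorem, $\sqrt{\Lambda_n}=(n+\sigma)/d+o(1)$ for some $\sigma$. By \eqref{eq:pearson} the error is eventually $d$-periodic in $n$, so it vanishes from some $n_0$ on. Hadamard's theorem makes $\Delta(t^2)$ a constant multiple of
\[
\frac{\prod_{n<n_0}(t^2-\Lambda_n)}{\Gamma(n_0+\sigma+dt)\,\Gamma(n_0+\sigma-dt)} .
\]
Comparison with \eqref{eq:Delta} gives $2\sigma-1=\alpha+\beta$.

Finally write $\chi(\Lambda_n)=m_n\varphi(\Lambda_n)$. Then $|m_n|\sim C_1n^{\alpha-\beta}$ and $|\Delta'(\Lambda_n)|\sim C_2n^{-\alpha-\beta-1}$. So $\rho_n=|m_n/\Delta'(\Lambda_n)|\sim Cn^{2\alpha+1}$, which proves (A2).

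\paragraph{Injectivity.}
By the uniqueness theorem, $\rho$ determines $U$ and the boundary conditions. Then \eqref{eq:MPhi} determines $G$ and $\cP$, and hence $T$ and all the constants.

\section{Compatible problems: inverse construction}\label{sec:inverse}
Let $(p,\rho)$ be admissible. We first build a Schr\"odinger operator with spectral measure $\rho$, and then show that its potential solves \eqref{eq:ang}.

\paragraph{The reference operator.}
Choose $n_0\ge0$ such that $\sqrt{\Lambda_n}=(n+\sigma)/d$ for $n\ge n_0$, and such that $\alpha'=\alpha+n_0$ and $\beta'=\beta+n_0$ are nonnegative. The P\"oschl--Teller potential
\[
U^0=\frac{\alpha'^2-\frac14}{4d^2\sin^2(\theta/2d)}+\frac{\beta'^2-\frac14}{4d^2\cos^2(\theta/2d)}
\]
has Friedrichs eigenvalues $\Lambda_n$, $n\ge n_0$. Its orthonormal eigenfunctions $j_n$ are Jacobi functions. They are uniformly bounded \cite[Theorem~7.32.2]{Szego}, and $j_n^{(m)}=O(n^m)$ on compact sets. At $t=\sqrt{\Lambda_n}$ its masses are
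\begin{equation}\label{eq:rho0}
\rho^0_n=C\,t\prod_\pm\frac{\Gamma\bigl(dt+\hf+\hf(\alpha'\pm\beta')\bigr)}{\Gamma\bigl(dt+\hf-\hf(\alpha'\pm\beta')\bigr)} .
\end{equation}
Write $\|f\|_t=|f|+|f'/t|$. The Bessel-type estimates at the two ends \cite{KST}, and the gamma-function form of the Wronskian, give
\begin{equation}\label{eq:bounds}
\|\varphi^0\|_t\le C|t|^{-\alpha'-1/2}e^{\theta|\im t|},\qquad \|\Psi^0\|_t\le C|t|^{\alpha'-1/2}e^{-\theta|\im t|}.
\end{equation}
These bounds hold locally uniformly in $\theta$, for large $t$ at distance at least $1/(8d)$ from $\pm(\sigma+\Z)/d$.

For $n\ge n_0$ define $\varepsilon_n>-1$ by $(1+\varepsilon_n)\rho_n^0=\rho_n\prod_{i<n_0}(\Lambda_n-\Lambda_i)$. For large $n$, \eqref{eq:pearson} gives
\[
\rho_n=C\,t\prod_{i=1}^4\frac{\Gamma(t+\hf+b_i)}{\Gamma(t+\hf-b_i)}
\]
on each residue class modulo $d$, and (A2) makes the $d$ constants equal. Each gamma quotient is $t^{2b_i}$ times an asymptotic series in $t^{-2}$. After rescaling $\rho$, the sequence $\varepsilon_n$ therefore has an asymptotic expansion in powers of $1/\Lambda_n$ with no constant term.

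\paragraph{The determinant.}
Let $\mathsf E=\operatorname{diag}(\varepsilon_n)$ and $S(\theta)_{mn}=\int_0^\theta j_mj_n$. Put
\begin{equation}\label{eq:tau}
\tau(\theta)=\det\bigl(1+\mathsf ES(\theta)\bigr),\qquad \widetilde U=U^0-2(\log\tau)'' .
\end{equation}
The operator $\mathsf E$ is of trace class and $S$ is an orthogonal projection. Since $1+S\mathsf ES\ge1+\inf\varepsilon_n>0$, we have $\tau>0$, and $B=(1+\mathsf ES)^{-1}$ is bounded uniformly in $\theta$.

The function $\tau$ is smooth on $I$. Indeed, it is the Fredholm determinant of the kernel $\sum\varepsilon_nj_n\otimes j_n$ on $L^2(0,\theta)$. For any $m$ we can write $\varepsilon_n=\sum_{i=1}^mc_i/(\Lambda_n+i)+O(n^{-2m-2})$. The kernel is then a combination of Green kernels, which are smooth on each side of the diagonal, plus a series that can be differentiated $m$ times. Pull it back to a fixed interval by increasing diffeomorphisms that depend smoothly on $\theta$ and equal the identity near $0$. The resulting operator is $C^m$ in $\theta$ in Hilbert--Schmidt norm, and its trace is $C^m$. So $\tau=e^{\operatorname{tr}}\det_2$ is $C^m$.

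\paragraph{Changing the masses.}
Put $\mathbf j=(j_n)$ and $\boldsymbol\psi=B\mathsf E\mathbf j$. This vector is uniformly bounded in $\ell^2$, and
\begin{equation}\label{eq:psi}
\psi_n=\varepsilon_n\bigl(j_n-(S\boldsymbol\psi)_n\bigr)=O(n^{-2}).
\end{equation}
For a solution $f$ of the reference equation at $\Lambda$ set
\[
\hat f=f-\sum_n\psi_ng_n,\qquad g_n=\frac{W(j_n,f)}{\Lambda_n-\Lambda},\qquad g_n'=j_nf .
\]
We claim that $\hat f$ solves the equation with potential $\widetilde U$ at $\Lambda$, and that $f\mapsto\hat f$ preserves Wronskians. For $\mathsf E$ of finite rank this is the iterated double commutation formula \cite{GT}. In that case, with $q=\boldsymbol\psi\cdot\mathbf j$,
\[
(\log\tau)'=q,\qquad \boldsymbol\psi'=B\mathsf E\mathbf j'-q\boldsymbol\psi,\qquad \hat f'=f'-\boldsymbol\psi'\cdot\mathbf g-qf .
\]
In general truncate $\mathsf E$. On compact sets $g_n$ and $\varepsilon_nj_n'$ are $O(1/n)$, and \eqref{eq:psi} is uniform in the truncation. So $q$, $\hat f$ and $\hat f'$ converge locally uniformly. The equation passes to the limit in distributions, and it holds classically because $\tau$ is smooth.

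Let $\tilde\varphi$ and $\widetilde\Psi$ be the transforms of $\varphi^0$ and $\Psi^0$. For $\varphi^0$ we have $g_n=\int_0^\theta j_n\varphi^0$, so $\|\mathbf g\|=\|\varphi^0\|_{L^2(0,\theta)}=O(\theta^{\alpha'+1})$. Thus $\tilde\varphi$ is entire in $\Lambda$, and $\tilde\varphi\sim\varphi^0\sim\theta^{\alpha'+1/2}$ at $0$. For $\Psi^0$ we have $g_n=-\int_\theta^{d\pi}j_n\Psi^0$, and in the same way $\widetilde\Psi\sim\Psi^0$ at $d\pi$. So these solutions satisfy the Friedrichs conditions for $\widetilde U$.

The coefficient of $(\Lambda_n-\Lambda)^{-1}$ in $\widetilde\Psi$ is
\[
\sqrt{\rho_n^0}\,\bigl(j_n+\psi_n-(S\boldsymbol\psi)_n\bigr)=(1+\varepsilon_n)\rho_n^0\,\tilde\varphi(\Lambda_n),
\]
so the new masses are $(1+\varepsilon_n)\rho_n^0$. The bounds \eqref{eq:bounds} persist. For the values this holds because $|g_n|\le C\|f\|_t$ and $\sum|\psi_n|<\infty$. For the derivatives it then follows from the differential equation.

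\paragraph{Adding the low eigenvalues.}
Suppose we have a Friedrichs realization with solutions $\tilde\varphi,\widetilde\Psi$, and let $\Lambda_*$ lie below its spectrum. Both solutions may be taken positive at $\Lambda_*$. For $\zeta>0$ put $\omega=\widetilde\Psi(\Lambda_*)+\zeta\tilde\varphi(\Lambda_*)$. Let $\mathcal A$ be the closure of $\partial_\theta-\omega'/\omega$ on $C_c^\infty(I)$. The given operator is $\mathcal A^*\mathcal A+\Lambda_*$.

Its partner $\mathcal A\mathcal A^*+\Lambda_*$ is self-adjoint with potential $\widetilde U-2(\log\omega)''$ \cite{Deift}. Its conditions are separated, because the domain of $\mathcal A$ is stable under cutoffs. Its solutions are
\[
\varphi=\mathcal A\tilde\varphi,\qquad \Psi=\frac{\mathcal A\widetilde\Psi}{\Lambda-\Lambda_*},\qquad \varphi(\Lambda_*)=\frac1\omega .
\]
By \eqref{eq:weyl}, each old mass is divided by $\Lambda_n-\Lambda_*$, and a mass $\zeta$ appears at $\Lambda_*$. The bounds \eqref{eq:bounds} hold with $\alpha'-1$ in place of $\alpha'$. If $\tilde\varphi\sim C\theta^{\alpha'+1/2}$ with $\alpha'\ge1$, then $1/\omega\sim C'\theta^{\alpha'-1/2}$ is principal. By the Volterra equation, the principal solutions at other $\Lambda$ have the same form. The same applies at $d\pi$.

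We add $\Lambda_{n_0-1},\dots,\Lambda_0$ in turn, using $\zeta=\rho_i\prod_{l<i}(\Lambda_i-\Lambda_l)$ for $\Lambda_i$. Since $\alpha,\beta\ge-1$, every operator except possibly the last is a Friedrichs realization, so each step is allowed. The result is an operator $X\ge0$ with a smooth potential $U$ and spectral measure $\rho$. Its solutions satisfy \eqref{eq:bounds} with exponent $\alpha$.

\paragraph{The Painlev\'e equation.}
Define $M(z)$ by \eqref{eq:MPhi}. It is entire by (A1). Its half-trace
\[
G=\hf\bigl[p(z)\,W(\Psi_{z-1/2},\varphi_{z+1/2})+p(-z)\,W(\Psi_{z+1/2},\varphi_{z-1/2})\bigr]
\]
is even in $z$. By \eqref{eq:bounds} it is $O(|z|^4)$ on a sequence of large circles. Hence $G=z^4G_4+z^2h+G_0$ with real coefficients.

The matrix $M$ maps solutions to solutions, so \eqref{eq:M} and \eqref{eq:star} hold. From $G'=-zM_{12}$ we see that $G_0$ is constant. The leading terms of \eqref{eq:star} and of $\det M=p(z)p(-z)$ give $G_4''+G_4=0$ and $G_4^2+G_4'^2=1$. So $G_4=\cos(\theta-\theta_0)$. The remaining terms give \eqref{eq:two} and \eqref{eq:ang} in the variable $\theta-\theta_0$.

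We have obtained an angular problem with ladder matrix $M$, and it is compatible by \eqref{eq:MPhi}. Lemma~\ref{lem:ends}(a) forces $\theta_0\in\pi\Z$. An odd multiple of $\pi$ would give the multiplier $-p$ at $0$, contrary to Lemma~\ref{lem:ends}(c). So $G_4=c$, and the problem has data $(p,\rho)$. This completes the proof of Theorem~\ref{thm:class}.\qed

\section{Realized representations and spectrum}\label{sec:spec}
\paragraph{Chains.}
Consider a compatible problem. Call two eigenvalues $t^2$ and $(t+1)^2$, with $t>-\hf$, \emph{linked} if $p(-t-\hf)\ne0$. A \emph{chain} is a connected component of the spectrum under this relation. It consists of the distinct squares of a progression with step one.

By \eqref{eq:pearson}, a first term $b+\hf$ or a last term $-b-\hf$ of the progression requires a factor $z+b$ of $p$. Different ends use different factors. Indeed, $b$ determines the eigenvalue, so two ends share $b$ only for the chain $\{0\}$, and there \eqref{eq:pearson} gives a double root. Along a link, the ratio $\varrho(t+1)/\varrho(t)$ prescribed by \eqref{eq:pearson} has the sign of
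\[
F(z)=\frac{\cP(z^2)}{z^2-\frac14},\qquad z=t+\hf ,
\]
where $F(\pm\hf)$ is defined by continuity. The inequality $F>0$ is the angular part of the unitarity condition in \cite{MP}.

\begin{theorem}[Realized modules]\label{thm:modules}
In a compatible problem take a chain $t_j=b+\hf+j$, $0\le j<N\le\infty$, with $t_0\ge0$, and an integer $P\ge1$. At $\nu=b+P$, the states $R_{t_j}\varphi_{t_j}$ with $j<\min(N,P)$ span an irreducible realized module. Every irreducible realized module is of this form. With $\mu=2b$, the Coulomb and oscillator energies are
\begin{equation}\label{eq:E}
E=-\frac{2a^2}{(\mu+2P)^2},\qquad E_{\rm O}=\sqrt{2\lambda}\,(\mu+2P).
\end{equation}
\end{theorem}
\begin{proof}
Insert $L(\hf\pm t)\varphi_t=p(\hf\pm t)\varphi_{t\pm1}$ in \eqref{eq:Y} and \eqref{eq:Ysp}. By \eqref{eq:pearson}, the coefficient leading to an adjacent value of $t$ vanishes unless there is a link. Between linked states of $\cE_\nu$ both coefficients are nonzero. The raising coefficient vanishes at $t=\nu-\hf$. So $Y$ leaves $\cE_\nu$ only at a state with $0<t<1$ that is linked to $(1-t)^2$, where it produces the power $r^{t-1}$. Such a state exists exactly when the progression of the chain has terms of both signs.
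\end{proof}

In the terminology of \cite{MP}, the module is angular--radial for $P\le N$ and angular--angular for $P>N$. In the second case the algebra leaves the energy free, and the spectrum restricts it to \eqref{eq:E}.

\paragraph{Between consecutive fixed singularities.}
The interval $(0,\pi)$ corresponds to $0<x<1$ in the $\PVI$ variable. By Theorem~\ref{thm:rigid}, no proper subinterval carries a module of dimension at least three.

\begin{theorem}[Spectral root-lattice criterion]\label{thm:list}
Fix real parameters $q_7,\dots,q_{10}$. The compatible problems on $(0,\pi)$ are obtained by choosing a real polynomial $p$ as in \eqref{eq:p}, and a labelling of the $b_i$, of one of two types.
\begin{enumerate}
\item[I.] The number $b_4>-1$ is real, and
\[
|b_1+b_2+b_3|\le b_4+1,\qquad \prod_{i=1}^3\bigl((b_4+n)^2-b_i^2\bigr)>0\quad\text{for all }n\ge1 .
\]
This gives exactly one problem. Its spectrum is the single chain $(b_4+\hf+n)^2$, $n\ge0$.
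\item[II.] All $b_i$ are real, $b_1+b_2=-N$ for an integer $N\ge1$, and $|b_3|\le b_4-N+1$. The numbers $(b_1+\hf+j)^2$, $0\le j<N$, are distinct and smaller than $(b_4+\hf)^2$, and $F(b_1+j)>0$ for $0<j<N$. This gives a one-parameter family. Its spectrum consists of these $N$ numbers and the chain $(b_4+\hf+n)^2$. Its potentials are $N$-step Darboux transforms of a P\"oschl--Teller potential.
\end{enumerate}
A module of dimension at least three occurs for some real solution on a subinterval of $(0,\pi)$ if and only if it is a direct sum of modules given by Theorem~\ref{thm:modules}, at one energy, for one of these problems.
\end{theorem}
\begin{proof}
For $d=1$, (A2) leaves exactly one infinite chain, and it is one-sided. Its end uses one factor of $p$, which we label $z+b_4$. A finite chain uses two factors, so there is at most one. If it exists, write it as $t_j=b_1+\hf+j$, $0\le j<N$, with $b_2=-b_1-N$. Otherwise put $N=0$.

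Counting eigenvalues gives $\alpha+\beta=2(b_4-N)$. So the conditions $\alpha,\beta\ge-1$ read
\[
|b_1+b_2+b_3+N|\le b_4-N+1 .
\]
Apart from this, admissibility requires only distinct eigenvalues and $F>0$ on all links. Indeed, \eqref{eq:pearson} then defines a positive measure on each chain up to a factor. Each of these measures satisfies (A1), and the one on the infinite chain has the growth in (A2). For $N=0$, distinctness means $b_4>-1$. Then $(z^2-b_4^2)/(z^2-\frac14)>0$ on every link, and we obtain type~I.

Let $N\ge1$. By telescoping, $\varrho(t)\prod_j(t^2-t_j^2)$ satisfies on the infinite chain the same recursion as the masses \eqref{eq:rho0} with exponents $b_4\pm b_3\ge0$. So $\varrho$ is positive on that chain exactly when $\prod_j(t^2-t_j^2)$ is. Suppose some $|t_j|$ exceeded $b_4+\hf\ge N-\hf$. Then all $t_j$ would have one sign, and the product would be negative at the last point of the infinite chain below $\max|t_j|$. So positivity means that the finite chain lies below the infinite one, and we obtain type~II. The free parameter is the relative mass of the two chains. In Section~\ref{sec:inverse} we may take $n_0=N$, and then all $\varepsilon_n$ vanish.

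The last assertion follows from Theorems~\ref{thm:rigid}--\ref{thm:modules}.
\end{proof}

\paragraph{Nonresonant parameters.}
If no $b_i\pm b_j$ with $i\ne j$ is a nonzero integer, only type~I occurs. There are at most eight polynomials $p$ and four choices of $b_4$, hence at most $32$ problems. All $32$ occur when the $|b_i|$ are $0.1,0.2,0.3,0.4$.

Put $\delta=b_1+b_2+b_3$. If $|\delta|\le b_4$, we may take $n_0=0$. The boundary conditions are then the Friedrichs ones, and $U$ is given by \eqref{eq:tau} with $\alpha'=b_4+\delta$, $\beta'=b_4-\delta$ and
\[
1+\varepsilon_n=\frac{\Gamma(n+1+b_4-\delta)}{\Gamma(n+1+b_4+\delta)}\prod_{i=1}^3\frac{\Gamma(n+1+b_4+b_i)}{\Gamma(n+1+b_4-b_i)} .
\]

Suppose now that the $b_i$ are real, with moduli $B_1\le B_2\le B_3\le B_4$. The largest angular root of \cite{MP} is $a_{\max}=2B_4$. With $b_4=B_4$ the product condition of type~I is automatic. The sign choices allowed by $p(0)=\kappa$ give $|\delta|=|B_3\pm B_2\pm B_1|$, and $|B_3-B_2\pm B_1|\le B_4$. So \eqref{eq:E} with $\mu=a_{\max}$ is always realized. For distinct nonzero moduli it is realized by two, three or four problems of type~I.

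\paragraph{Resonant parameters.}
A finite chain of type~II carries modules exactly when it can be labelled with $b_1\ge-\hf$. On its links $z^2-b_2^2$ and $z^2-b_4^2$ are then negative, and $(z^2-b_1^2)/(z^2-\frac14)$ is positive. So the $N$-dimensional angular--angular modules occur in compatible problems on $(0,\pi)$ precisely when, for some choice and labelling of real $b_i$,
\[
b_1\ge-\hf,\qquad b_2=-b_1-N,\qquad b_4>b_1+N-1,\qquad |b_3|\le b_4-N+1,
\]
and, if $N\ge2$, also $|b_3|<b_1+1$.

Longer intervals occur as well. Take $b_4\ge0$, $b_3=b_4+\hf$ and real $b_1,b_2$ of modulus at most $b_4$. The two chains starting at $b_4+\hf$ and $b_4+1$, normalized as in (A2), form an admissible pair for $d=2$. This is a three-parameter family of Coulomb systems on the plane slit along a ray.

\paragraph{The energy formula alone.}
The predicted levels could in principle appear even though $Y$ does not act on the bound states. For the Friedrichs realization they cannot then form the whole spectrum, except for $U\equiv0$.

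\begin{theorem}[Converse of the energy formula]\label{thm:conv}
Let $I\subset(0,\pi)$ and $U\not\equiv0$, and let $X$ be the Friedrichs realization. If its spectrum is $\{(t_0+n)^2:n\ge0\}$ with $t_0\ge0$, then $I=(0,\pi)$ and the problem is compatible.
\end{theorem}
\begin{proof}
By Hadamard's theorem, $\Delta(t^2)$ is a multiple of $1/(\Gamma(t_0+t)\Gamma(t_0-t))$. Its growth and \eqref{eq:growth} force $I=(0,\pi)$. By Lemma~\ref{lem:ends}(b), $\OL$ and $\OR$ are constants. With $\chi(\Lambda_n)=m_n\varphi(\Lambda_n)$ we have $\OR=m_nm_{n+1}\OL$. Suppose both constants are nonzero. Then $m_{n+2}=m_n$.

For large $t$ put $f=L(t-\hf)\varphi_{t-1}$ and $\Xi_{\rm L}=W(\varphi_{t+1},L(t+\hf)f)$. Define $\Xi_{\rm R}$ in the same way from $\chi$. We evaluate $\Xi_{\rm L}$ as $\theta\to0$, using \eqref{eq:D}. The term $L(\hf-t)f$ is a multiple of $\varphi_{t-1}$ and contributes nothing. In the variable $u=s^{-1/2}\psi$ the operator $D$ acts as $2\partial_v+(2t^2+\frac32)c+2h$.

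The solution $f$ is not principal, and $W(\varphi_{t+1},f)\to(t-\hf)\OL$. Applying $\partial_v$ to $f$ multiplies this limit by $-\alpha$. For $\alpha>0$ this holds because the two logarithmic derivatives tend to $\pm\alpha$. For $\alpha=0$ it follows from the exponential decay of $V$. Using the reflection $\theta\mapsto\pi-\theta$ for the right end, we find
\[
\Xi_{\rm L}=t\,\OL\bigl[(t^2-\tfrac14)(2t^2+C_{\rm L})+2\kappa\bigr],\qquad
\Xi_{\rm R}=-t\,\OR\bigl[(t^2-\tfrac14)(2t^2+C_{\rm R})-2\kappa\bigr]
\]
with constants $C_{\rm L},C_{\rm R}$. At $t=t_0+n$ we have $\Xi_{\rm R}=m_{n-1}m_{n+1}\Xi_{\rm L}$. Letting $n\to\infty$ gives $m_n=(-1)^nm_0$, and then $\kappa=0$.

The reflected operator therefore has the same spectral measure up to a factor, and $U(\pi-\theta)=U(\theta)$ by the uniqueness theorem. Hence $G(\theta)+G(\pi-\theta)=Cz^2s$ solves \eqref{eq:star}, which gives $C(2sU-cU')=0$. The only solution of $cU'=2sU$ that is smooth at $\pi/2$ is zero, so $C=0$. Thus $L(z)$ reverses parity about $\pi/2$. For $t=t_0+n$ the functions $\varphi_{t+1}$ and $L(t+\hf)\varphi_t$ then have equal parity, and their Wronskian vanishes at $\pi/2$. This contradicts $\OL\ne0$.
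\end{proof}

\paragraph{The full plane.}
Periodic conditions give nothing new. Let $T$ be smooth and real with a period $\ell\in2\pi\Z_{>0}$. Then $M(z)$ conjugates the monodromy matrices at $(z\pm\hf)^2$, so the Hill discriminant is $1$-periodic in $t$. It is $2\cos\ell t+o(1)$ for large real $t$, and therefore equals $2\cos\ell t$. The spectrum on the line is thus $[0,\infty)$, and Borg's theorem \cite{Borg} gives $U\equiv0$.

\section{Conclusion}
Unitarity of a Heun--Racah module depends only on the four $\PVI$ parameters. Its occurrence among the bound states, in dimension at least three, also restricts the solution, the interval and the boundary conditions. For nonresonant parameters on $(0,\pi)$, a root $\mu=2b_4\ge-1$ is selected exactly when the angular unitarity inequalities hold along its whole lattice and $|b_1+b_2+b_3|\le b_4+1$. Each allowed choice of signs then determines one transcendent. On the same interval, the resonant modules of compatible problems come from hypergeometric solutions.

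We have not classified the modules of dimension one or two in incompatible problems, which exist by the example after Theorem~\ref{thm:rigid}. We have also not treated non-Friedrichs conditions at $r=0$, or coupled angular conditions other than the smooth periodic ones.

\begin{thebibliography}{99}
\bibitem{ELW} A.~M.~Escobar-Ruiz, J.~C.~L\'opez Vieyra and P.~Winternitz, Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials, \emph{J. Phys. A} \textbf{50} 495206 (2017).
\bibitem{MP} I.~Marquette and S.~Post, Painlev\'e VI superintegrability and Heun--Racah algebras, arXiv:2611.00322 (2026).
\bibitem{MPR} I.~Marquette, S.~Post and L.~Ritter, A family of fourth-order superintegrable systems with rational potentials related to Painlev\'e VI, \emph{J. Phys. A} \textbf{55} 155201 (2022).
\bibitem{MParr} I.~Marquette and A.~J.~L.~Parr, Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117 (2026).
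\bibitem{OR} C.~M.~Ormerod and E.~Rains, A symmetric difference-differential Lax pair for Painlev\'e VI, arXiv:1603.04393 (2016).
\bibitem{VS} A.~P.~Veselov and A.~B.~Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, \emph{Funct. Anal. Appl.} \textbf{27} 81--96 (1993).
\bibitem{McT} H.~P.~McKean and E.~Trubowitz, The spectral class of the quantum-mechanical harmonic oscillator, \emph{Commun. Math. Phys.} \textbf{82} 471--495 (1982).
\bibitem{GT} F.~Gesztesy and G.~Teschl, On the double commutation method, \emph{Proc. Amer. Math. Soc.} \textbf{124} 1831--1840 (1996).
\bibitem{Deift} P.~A.~Deift, Applications of a commutation formula, \emph{Duke Math. J.} \textbf{45} 267--310 (1978).
\bibitem{Magnus} A.~P.~Magnus, Associated Askey--Wilson polynomials as Laguerre--Hahn orthogonal polynomials, \emph{Lecture Notes in Math.} \textbf{1329} 261--278 (1988).
\bibitem{Okamoto} K.~Okamoto, Studies on the Painlev\'e equations I. Sixth Painlev\'e equation $P_{\rm VI}$, \emph{Ann. Mat. Pura Appl.} \textbf{146} 337--381 (1987).
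\bibitem{NZ} H.-D.~Niessen and A.~Zettl, Singular Sturm--Liouville problems: the Friedrichs extension and comparison of eigenvalues, \emph{Proc. London Math. Soc.} \textbf{64} 545--578 (1992).
\bibitem{Eck} J.~Eckhardt, Inverse uniqueness results for Schr\"odinger operators using de Branges theory, \emph{Complex Anal. Oper. Theory} \textbf{8} 37--50 (2014).
\bibitem{Jimbo} M.~Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, \emph{Publ. RIMS} \textbf{18} 1137--1161 (1982).
\bibitem{KST} A.~Kostenko, A.~Sakhnovich and G.~Teschl, Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators, \emph{Inverse Problems} \textbf{26} 105013 (2010).
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society (1975).
\bibitem{Borg} G.~Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, \emph{Acta Math.} \textbf{78} 1--96 (1946).
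\end{thebibliography}
\end{document}
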